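\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the Dual Baer Criterion]{A short proof of the Dual Baer Criterion for small semiartinian regular rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 16D40, 03E35. Secondary: 16E50, 16D60.}
\keywords{$R$-projective module, max-projective module, von Neumann regular ring, semiartinian ring, Jensen's Diamond.}

\begin{abstract}
Trlifaj proved that, under Jensen's Diamond, all weakly $R$-projective modules are projective whenever $R$ is a small semiartinian von Neumann regular ring with primitive factors artinian. In particular, the Dual Baer Criterion then holds over $R$. We give a short self-contained proof. It works with one simple module at a time and needs no structure theory of these rings. A single lemma on chains of submodules serves at all uncountable cardinals, and a direct closure argument replaces the appeal to the Singular Compactness Theorem.
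\end{abstract}

\maketitle

\section{Introduction}

Baer \cite{B} showed that injectivity of a module can be tested on the inclusions of right ideals into the ring. The Dual Baer Criterion (DBC) is the corresponding statement for projectivity, with the projections of the ring onto cyclic modules as the test maps. It is true over right perfect rings \cite{S}, and Faith \cite[p.~175]{F} asked over which other rings it holds.

The answer depends on set theory. It is consistent with ZFC that there are no other such rings \cite{AIPY}. In the opposite direction, Trlifaj derived DBC from Jensen's Diamond, first for certain rings of eventually constant sequences \cite{T1}, and then for all small semiartinian regular rings with primitive factors artinian \cite[Theorem 4.4]{T2}. Later he allowed countable Loewy length and weakened the hypothesis to the Weak Diamond and CH \cite[Theorem 3.2]{T3}. The proofs in \cite{T2} and \cite{T3} rest on four preliminaries: the structure theorem of \cite{RTZ}, a layer-by-layer criterion for $R$-projectivity, a test epimorphism between infinite products, and Shelah's Singular Compactness Theorem.

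Our Theorem \ref{main} is \cite[Theorem 4.4]{T2}, proved without quoting any of the four. We use only that homomorphisms to simple modules lift to $R$. The finitely generated case then takes a few lines (Lemma \ref{fg}). As only countably many simple modules are non-projective, it is enough to apply the diamond to one epimorphism from $R$ onto a simple module. This is done in Lemma \ref{chain}, which settles the regular uncountable cardinals and reduces the singular ones to a closure argument of length $\omega$.

The induction on the number of generators and the diagonalization against a diamond sequence come from Shelah's solution of the Whitehead problem \cite{Sh1,Sh2}, and we take them over from \cite{T1,T2}. The closure argument is a shortened form of the proof of singular compactness due to Shelah and Hodges \cite{H}; Remark \ref{singular} says what has been changed.

\medskip
Modules are right modules. A module $M$ is \emph{$R$-projective} if, for all right ideals $I$, all homomorphisms $M\to R/I$ lift to $R$. Thus DBC asserts that $R$-projective modules are projective.

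The ring $R$ is (von Neumann) \emph{regular} if $a\in aRa$ for all $a\in R$. Besides Baer's Criterion, the Wedderburn--Artin theorem and elementary properties of clubs, we need one quoted result \cite[Theorem 1.11]{G}:
\begin{itemize}
\item[$(*)$] \emph{Over a regular ring, each finitely generated submodule of a projective module is a direct summand.}
\end{itemize}

The \emph{socle sequence} of $R$ is the continuous chain of ideals given by $S_0=0$ and $S_{\alpha+1}/S_\alpha=\operatorname{Soc}(R/S_\alpha)$. The ring is \emph{semiartinian} if this chain reaches $R$. It first does so at a successor ordinal $\sigma+1$, the \emph{Loewy length} of $R$. The semisimple modules $L_\alpha=S_{\alpha+1}/S_\alpha$ ($\alpha\le\sigma$) are the \emph{layers} of $R$. Finally, $R$ has \emph{primitive factors artinian} if $R/I$ is artinian whenever $I$ is the annihilator of a simple module.

\section{Max-projective modules}

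From now on, $R$ is a semiartinian regular ring with primitive factors artinian. The next two notions were introduced in \cite{T2}.

\begin{definition}
(1) $R$ is \emph{small} if $|R|\le 2^{\aleph_0}$, $\sigma$ is finite, and $L_\alpha$ is countably generated for $0<\alpha<\sigma$.

(2) A module $M$ is \emph{weakly $R$-projective} if, for $0<\alpha\le\sigma$, every homomorphism $M\to L_\alpha$ with finitely generated image lifts to $S_{\alpha+1}$.
\end{definition}

The facts we need about simple modules are well known (cf.\ \cite[Proposition 6.18]{G} and \cite{RTZ}), and quick to prove.

\begin{lemma}\label{simple}
Each simple module $P$ is injective and embeds in a layer of $R$. If $R$ is small, then there are only countably many non-projective simple modules up to isomorphism.
\end{lemma}

\begin{proof}
Let $I$ be the annihilator of $P$, let $J$ be a right ideal, and let $h\colon J\to P$ be a homomorphism. If $a=asa\in J\cap I$, then $h(a)=h(as)a=0$. So $h$ induces a map $(J+I)/I\to P$, which extends to $R/I$ because this ring is simple artinian. By Baer's Criterion, $P$ is injective.

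Take an epimorphism $p\colon R\to P$. The least $\beta$ with $p(S_\beta)\neq0$ is a successor $\alpha+1$. Then $P$ is a quotient of the semisimple module $L_\alpha$, so it embeds in $L_\alpha$. If $\alpha=0$, then $P$ is projective by $(*)$. For small $R$, the other layers are finite in number and countably generated, the last one being cyclic.
\end{proof}

Following \cite{AB}, we call $M$ \emph{max-projective} if every homomorphism $g$ from $M$ to a simple module $P$ factors through the module $R$. Since $R$ is projective, such a $g$ then has a \emph{lift} along any given epimorphism $p\colon R\to P$, that is, $g=pf$ for some homomorphism $f\colon M\to R$.

\begin{lemma}\label{max}
{\rm(1)} Projective $\Rightarrow$ $R$-projective $\Rightarrow$ weakly $R$-projective $\Rightarrow$ max-projective.

{\rm(2)} Submodules of max-projective modules are max-projective.
\end{lemma}

\begin{proof}
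(1) The first implication is trivial. The second holds because a lift to $R$ of a map into $L_\alpha\subseteq R/S_\alpha$ has its image in $S_{\alpha+1}$. For the third, let $g\colon M\to P$ with $P$ simple. By Lemma \ref{simple}, we may regard $P$ as a submodule of some $L_\alpha$, and there is a retraction $R/S_\alpha\to P$. Now $g$ lifts to $S_{\alpha+1}$ (trivially so if $\alpha=0$), and hence factors as $M\to R\to R/S_\alpha\to P$.

(2) Simple modules are injective, so a map from a submodule to a simple module extends to the whole module.
\end{proof}

For weakly $R$-projective modules, the next lemma is contained in \cite[Lemma 3.9]{T2} and \cite[Corollary 1.6]{T3}, where it is obtained by verifying $R$-projectivity. We split off projective summands instead.

\begin{lemma}\label{fg}
Each finitely generated max-projective module $M$ is projective.
\end{lemma}

\begin{proof}
We use induction on the least $\beta$ such that $M=MS_\beta$. If $\beta=0$, then $M=0$. Otherwise $\beta=\alpha+1$, since $M$ is finitely generated. The module $M/MS_\alpha$ is finitely generated and is a sum of images of $L_\alpha$, so it is a finite direct sum of simple modules. Hence the projection $M\to M/MS_\alpha$ factors through some $f\colon M\to R^n$, and $K=\operatorname{Ker}f\subseteq MS_\alpha$. By $(*)$, $f(M)$ is projective, so $M=K\oplus Q$ with $Q$ projective. Projecting $K\subseteq MS_\alpha$ onto $K$ gives $K=KS_\alpha$. As $K$ is finitely generated and max-projective, it is projective by induction.
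\end{proof}

\section{Jensen-functions and tight submodules}

Jensen's Diamond $\diamondsuit$ \cite{J} is the following statement. For each regular uncountable cardinal $\kappa$ and each stationary $E\subseteq\kappa$, there are sets $D_\gamma\subseteq\gamma$ ($\gamma\in E$) such that $\{\gamma\in E\mid Z\cap\gamma=D_\gamma\}$ is stationary for every $Z\subseteq\kappa$.

For the rest of the paper, \emph{we assume that $\diamondsuit$ holds and that $R$ is small}. For $\kappa=E=\omega_1$, every subset of $\omega$ occurs among the $D_\gamma$. So $|R|\le2^{\aleph_0}=\aleph_1$. We use $\diamondsuit$ in the following standard form (cf.\ \cite[\S18.2]{GT}).

\begin{lemma}\label{guess}
Let $\kappa$ be regular uncountable, $E\subseteq\kappa$ stationary, and $(X_\gamma\mid\gamma<\kappa)$ a continuous chain of sets of cardinality $<\kappa$ with union $X$. Then there are maps $c_\gamma\colon X_\gamma\to R$ $(\gamma\in E)$ such that every map $c\colon X\to R$ extends one of them.
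\end{lemma}

\begin{proof}
Identify $X\times R$ with a subset of $\kappa$, and maps with their graphs. Let $c_\gamma=D_\gamma$ if $D_\gamma$ is a map $X_\gamma\to R$, and let $c_\gamma$ be arbitrary otherwise. Given $c$, the continuous chains $(c\restriction X_\gamma)$ and $(c\cap\gamma)$ consist of sets of cardinality $<\kappa$ and have the same union, so they agree on a club. This club contains some $\gamma\in E$ with $c\cap\gamma=D_\gamma$.
\end{proof}

The next notion is modelled on the $\kappa$-pure subgroups of \cite[Chapter IV]{EM}.

\begin{definition}
A submodule $A\subseteq M$ is \emph{$\kappa$-tight} if $A$ is ${<}\kappa$-generated and $B/A$ is max-projective for every ${<}\kappa$-generated module $B$ with $A\subseteq B\subseteq M$.
\end{definition}

\begin{lemma}\label{chain}
Let $M$ be max-projective, $\kappa$ regular uncountable, and $Y\subseteq M$ a subset of cardinality $\le\kappa$. Then $Y$ is contained in the union of a continuous chain, of length $\kappa$, of $\kappa$-tight submodules of $M$.
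\end{lemma}

\begin{proof}
Let $Y\subseteq\{y_\gamma\mid\gamma<\kappa\}\subseteq M$. We build a continuous chain of subsets $X_\gamma\subseteq M$ ($\gamma<\kappa$) of cardinality $<\kappa$, and write $M_\gamma$ for the submodule generated by $X_\gamma$. Let $X_0=\emptyset$. To obtain $X_{\gamma+1}$, add $y_\gamma$ to $X_\gamma$. If $M_\gamma$ is not $\kappa$-tight, add also fewer than $\kappa$ generators of a module $B$ witnessing this; then $M_{\gamma+1}/M_\gamma$ is not max-projective, by Lemma \ref{max}(2). It suffices to show that $M_\gamma$ is $\kappa$-tight for all $\gamma$ in a club.

Suppose not. All maps to a projective simple module factor through $R$, and a countable union of non-stationary sets is non-stationary. So Lemma \ref{simple} yields a single simple module $P$, a stationary set $E$, and homomorphisms $h_\gamma\colon M_{\gamma+1}\to P$ ($\gamma\in E$) vanishing on $M_\gamma$, such that the induced maps $M_{\gamma+1}/M_\gamma\to P$ do not factor through $R$. Fix an epimorphism $p\colon R\to P$, and take $c_\gamma$ as in Lemma \ref{guess}.

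We define a continuous chain of homomorphisms $g_\gamma\colon M_\gamma\to P$, starting with $g_0=0$. As $P$ is injective, $g_\gamma$ has an extension $g_\gamma^+\colon M_{\gamma+1}\to P$. For $\gamma\notin E$, let $g_{\gamma+1}=g_\gamma^+$. For $\gamma\in E$, the maps $g_\gamma^+$ and $g_\gamma^++h_\gamma$ cannot both have lifts extending $c_\gamma$, since the difference of these would be a lift of $h_\gamma$ vanishing on $M_\gamma$. Let $g_{\gamma+1}$ be one of the two that has no such lift.

By Lemma \ref{max}(2), the map $\bigcup_\gamma g_\gamma\colon\bigcup_\gamma M_\gamma\to P$ has a lift $f$. This $f$ extends $c_\gamma$ for some $\gamma\in E$, which contradicts the choice of $g_{\gamma+1}$.
\end{proof}

\section{The projectivity of weakly $R$-projective modules}

\begin{theorem}\label{main}
Assume $\diamondsuit$, and let $R$ be a small semiartinian regular ring with primitive factors artinian. Then the weakly $R$-projective, the $R$-projective and the projective modules coincide. In particular, DBC holds over $R$.
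\end{theorem}

\begin{proof}
By a \emph{decomposition} of a module we mean a set of finitely generated projective submodules of which it is the direct sum. By Lemma \ref{max}(1), it suffices to show that each max-projective module $M$ has a decomposition. We use induction on the least cardinality $\lambda$ of a generating set of $M$. Lemma \ref{fg} covers finite $\lambda$.

Let $\lambda$ be infinite, with cofinality $\mu$. We will write $M$ as the union of an increasing chain $(A_i\mid i<\mu)$ of ${<}\lambda$-generated submodules such that $A_i/B_i$ is max-projective for all $i$, where $B_i=\sum_{j<i}A_j$. This is enough: by induction $A_i/B_i$ has a decomposition, so $A_i=B_i\oplus C_i$ for some $C_i$ having a decomposition, and $M=\bigoplus_{i<\mu}C_i$. Note that by Lemma \ref{max}(2), $A_i/B_i$ is max-projective whenever $B_i$ is a direct summand of $A_i$.

\smallskip
\emph{Regular $\lambda$.} If $\lambda=\aleph_0$, any $\omega$-chain of finitely generated submodules with union $M$ will do, by Lemma \ref{fg} and $(*)$. If $\lambda>\aleph_0$, take the chain given by Lemma \ref{chain} for $\kappa=\lambda$ and a generating set $Y$ of cardinality $\lambda$.

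\smallskip
\emph{Singular $\lambda$.} Here $|M|=\lambda$, because $|R|\le\aleph_1$. Choose increasing cardinals $\kappa_i<\lambda$ ($i<\mu$) with supremum $\lambda$ and $\kappa_0\ge\mu+\aleph_1$. Write $M=\bigcup_{i<\mu}Y_i$ with $|Y_i|\le\kappa_i$. By Lemma \ref{chain} and the regularity of $\kappa_i^+$, every subset of $M$ of cardinality $\le\kappa_i$ lies in a $\kappa_i^+$-tight submodule. Such a submodule again has cardinality $\le\kappa_i$.

By recursion on $n<\omega$, we choose for all $i<\mu$ a $\kappa_i^+$-tight submodule $A_{i,n}$ and a decomposition $\mathcal D_{i,n}$ of $A_{i,n}$. Let $A_{i,0}$ contain $Y_i$; it has a decomposition by the inductive hypothesis. Suppose stage $n$ is complete. For $a\in M$, let $T_n(a)$ be the sum, over \emph{all} $k<\mu$ with $a\in A_{k,n}$, of the finitely many members of $\mathcal D_{k,n}$ in which $a$ has a non-zero component. Then $|T_n(a)|\le\mu+\aleph_1\le\kappa_0$. So we can choose a $\kappa_i^+$-tight submodule $A_{i,n+1}$ such that
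\begin{equation}\label{closure}
T_n(a)\subseteq A_{i,n+1}\quad\text{for all } a\in\textstyle\bigcup_{j\le i}A_{j,n}.
\end{equation}
Since $a\in T_n(a)$ for these $a$, we have $A_{j,n}\subseteq A_{i,n+1}$ for all $j\le i$. By tightness, $A_{i,n+1}/A_{i,n}$ is max-projective, so it has a decomposition by the inductive hypothesis. Hence $\mathcal D_{i,n}$ extends to a decomposition $\mathcal D_{i,n+1}$ of $A_{i,n+1}$.

The modules $A_i=\bigcup_nA_{i,n}$ form an increasing chain with union $M$, and $|A_i|\le\kappa_i<\lambda$. Moreover, $\mathcal D_i=\bigcup_n\mathcal D_{i,n}$ is a decomposition of $A_i$. Let $0\ne a\in B_i$. Then $a\in A_{j,n}\cap A_{i,n}$ for some $j<i$ and $n<\omega$. Each member of $\mathcal D_i$ in which $a$ has a non-zero component belongs to $\mathcal D_{i,n}$, so by \eqref{closure} it is contained in $T_n(a)\subseteq A_{j,n+1}\subseteq B_i$. Thus $B_i$ is the sum of a subset of $\mathcal D_i$, and so it is a direct summand of $A_i$.
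\end{proof}

\begin{remark}\label{singular}
The usual proofs of singular compactness (see \cite{H}, \cite{E} and \cite[\S IV.3]{EM}) obtain the analogues of tight submodules from a game. They close the $i$th submodule under a basis of the $(i+1)$st, and then make the chain continuous by distributing enumerations of the larger submodules among the smaller ones. Here the tight submodules are already supplied by Lemma \ref{chain}, and \eqref{closure} closes each $A_i$ under all $\mu$ decompositions at once. This property passes to the unions $B_i$, so no continuity has to be arranged.
\end{remark}

\begin{remark}
Smallness was used only to bound $|R|$ and the number of non-projective simple modules. So the proof applies unchanged to countable $\sigma$.

It also works under CH and the Weak Diamond, and thus gives \cite[Theorem 3.2]{T3} too. In the setting of Lemma \ref{guess}, the Weak Diamond provides, for any colourings $d_\gamma\colon R^{X_\gamma}\to\{0,1\}$, a function $\varepsilon\colon E\to\{0,1\}$ such that each $c\colon X\to R$ satisfies $d_\gamma(c\restriction X_\gamma)=\varepsilon(\gamma)$ for some $\gamma\in E$ (see \cite[\S3]{T3}). In the proof of Lemma \ref{chain}, fix the extensions $g^+$ of all $g\colon M_\gamma\to P$ in advance. For a homomorphism $f\colon M_\gamma\to R$ with $\gamma\in E$, colour $f\restriction X_\gamma$ by some $e\in\{0,1\}$ such that no lift of $(pf)^++eh_\gamma$ extends $f$. Setting $g_{\gamma+1}=g_\gamma^++\varepsilon(\gamma)h_\gamma$ for $\gamma\in E$ then leads to the same contradiction.
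\end{remark}

\begin{thebibliography}{AIPY}

\bibitem[AB]{AB}
Y.~Alag\"oz, E.~B\"uy\"uka\c{s}\i k, \textit{Max-projective modules}, arXiv:1903.05906.

\bibitem[AIPY]{AIPY}
H.~Alhilali, Y.~Ibrahim, G.~Puninski, M.~Yousif, \textit{When $R$ is a testing module for projectivity?}, J. Algebra \textbf{484} (2017), 198--206.

\bibitem[B]{B}
R.~Baer, \textit{Abelian groups that are direct summands of every containing abelian group}, Bull. Amer. Math. Soc. \textbf{46} (1940), 800--806.

\bibitem[E]{E}
P.C.~Eklof, \textit{Shelah's singular compactness theorem}, Publ. Mat. \textbf{52} (2008), 3--18.

\bibitem[EM]{EM}
P.C.~Eklof, A.H.~Mekler, \textit{Almost Free Modules}, revised ed., North-Holland, Amsterdam 2002.

\bibitem[F]{F}
C.~Faith, \textit{Algebra II. Ring Theory}, Springer, Berlin 1976.

\bibitem[GT]{GT}
R.~G\"obel, J.~Trlifaj, \textit{Approximations and Endomorphism Algebras of Modules}, 2nd ed., de Gruyter, Berlin 2012.

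\bibitem[G]{G}
K.R.~Goodearl, \textit{Von Neumann Regular Rings}, 2nd ed., Krieger, Malabar 1991.

\bibitem[H]{H}
W.~Hodges, \textit{In singular cardinality, locally free algebras are free}, Algebra Universalis \textbf{12} (1981), 205--220.

\bibitem[J]{J}
R.~Jensen, \textit{The fine structure of the constructible hierarchy}, Ann. Math. Logic \textbf{4} (1972), 229--308.

\bibitem[RTZ]{RTZ}
P.~R\r{u}\v{z}i\v{c}ka, J.~Trlifaj, J.~\v{Z}emli\v{c}ka, \textit{Criteria of steadiness}, in: Abelian Groups, Module Theory, and Topology, M.~Dekker, New York 1998, 359--371.

\bibitem[S]{S}
F.~Sandomierski, \textit{Relative Injectivity and Projectivity}, PhD thesis, Penn State University, 1964.

\bibitem[Sh1]{Sh1}
S.~Shelah, \textit{Infinite abelian groups, Whitehead problem and some constructions}, Israel J. Math. \textbf{18} (1974), 243--256.

\bibitem[Sh2]{Sh2}
S.~Shelah, \textit{A compactness theorem for singular cardinals, free algebras, Whitehead problem and transversals}, Israel J. Math. \textbf{21} (1975), 319--349.

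\bibitem[T1]{T1}
J.~Trlifaj, \textit{Faith's problem on $R$-projectivity is undecidable}, Proc. Amer. Math. Soc. \textbf{147} (2019), 497--504.

\bibitem[T2]{T2}
J.~Trlifaj, \textit{The Dual Baer Criterion for non-perfect rings}, Forum Math. \textbf{32} (2020), 663--672; arXiv:1901.01442.

\bibitem[T3]{T3}
J.~Trlifaj, \textit{Weak diamond, weak projectivity, and transfinite extensions of simple artinian rings}, arXiv:2112.09643.

\end{thebibliography}

\end{document}
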